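# Extending a straight-line drawing is hard, even from a single face

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that it is strongly NP-hard to decide whether a triangulated disk has a planar straight-line drawing with a prescribed simple polygon as its boundary. The problem is NP-hard even for monotone polygons, and so is the extension of a star-shaped *inner* face. We also prove that the general problem of extending a partial planar straight-line drawing is ∃ℝ-complete, even for maximal planar graphs in which only vertex positions are prescribed.

## 1. Introduction

In *Partial Drawing Extensibility* (PDE) we are given a planar graph $G$ and a planar straight-line drawing of a subgraph, with rational coordinates. We ask whether it extends to a planar straight-line drawing of $G$. If $G$ is a plane graph, its embedding and outer face must be respected.

**Previous results.** For a triangulated disk without chords, a prescribed outer face always extends if it is convex (Tutte [16]) or star-shaped (Bing and Starbird [3], Hong and Nagamochi [5]). Mchedlidze, Nöllenburg and Rutter [10] characterized the extendable convex *inner* faces and gave a linear-time test. Ophelders et al. [14] characterized the graphs that can be drawn in every simple polygon. Patrignani [15] proved that PDE is NP-hard, using a highly disconnected partial drawing. Three questions have remained open.

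1. *What is the complexity when a plane graph has a single prescribed face?* Lubiw, Miltzow and Mondal [7] left the case of a simple polygon open. In 2026, Andreola et al. [2] proved NP-hardness for biconnected partial drawings when the embedding may vary. They list the fixed-embedding case as open even for connected partial drawings.
2. *Can star-shaped inner faces be characterized like convex ones?* This is the closing question of [10]. Mchedlidze and Urhausen [11] showed that the feasible region of a vertex can have a boundary of exponential degree, but proved no hardness result.
3. *Is PDE in NP?* This was asked in [15] and [7]. The problem proved ∃ℝ-complete in [7] is more general: the graph is drawn in a closed polygonal region with holes, and edges may touch its boundary. That reduction uses such contacts to force exact incidences, which PDE cannot do because its solution sets are open.

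**New results.** We answer the first question with a hardness theorem. The other two have negative answers unless P = NP and NP = ∃ℝ, respectively. A *mountain* is a strictly $x$-monotone polygon whose upper chain is a single edge.

**Theorem A.** It is NP-hard to decide whether a triangulated disk has a planar straight-line drawing with a given simple polygon as its boundary. This holds even if the corners have integer coordinates bounded by a polynomial in the size of the graph.

**Theorem B.** With coordinates given in binary, PDE for plane graphs is NP-hard in each of the following cases.

1. The graph is a triangulated disk of maximum degree 9, and its outer face is prescribed as a mountain.
2. One chordless inner face is prescribed as a star-shaped polygon, and all other inner faces are triangles.

**Theorem C.** PDE is ∃ℝ-complete, even if $G$ is maximal planar and the prescribed subgraph has no edges. This holds with or without a prescribed embedding.

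We prove Theorem B in Sections 2 and 3, Theorem C in Section 4, and Theorem A in Section 5.

Some ingredients have precedents. Values are transmitted by segments pivoting on a fixed point in [1, 7], and squaring is simulated by inversions in [1]. Our crossover is a strict-inequality version of the additive crossovers of [4, 7]. Working arbitrarily close to one configuration follows [12]. The seesaw of Section 2 is related to the disconnected drawing spaces of [3, 8].

**Conventions.** Put $\Delta(a,b,c)=\det(b-a,c-a)$. A *triangulated disk* is a simple 2-connected plane graph whose inner faces are triangles. Faces and polygons are oriented counterclockwise. A placement of the vertices is *positive* if $\Delta>0$ on every inner face. We use the following standard consequence of degree theory (see [6]).

**Lemma 1.** Suppose a placement maps the boundary cycle of a triangulated disk to a simple polygon $P$. It is a planar straight-line drawing in $P$ if and only if it is positive.

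## 2. Mountains

We reduce from PARTITION: given positive integers $m_2,\dots,m_{N-1}$, decide whether $\sum\pm m_i=0$ for some choice of signs. We may assume that the number $N-2\ge2$ of integers is even. Otherwise append $S,S,2S$, where $S$ exceeds their sum.

Let $M=N+\sum m_i$. For a sufficiently large absolute constant $K$, set
$$\varepsilon=M^{-2K},\qquad \eta=M^{-3K},\qquad D=\varepsilon^{-2}.$$
**In this section, $O(X)$ denotes a quantity of absolute value at most $M^cX$, where $c$ is an absolute constant independent of $K$.** Thus $O(\varepsilon^2)$ is negligible compared with $\eta$, and $O(\eta)$ is negligible compared with $\varepsilon$.

### 2.1 The construction

Let
$$L_i(x)=i(i-1)-(2i-1)x.$$
This is the line through the points of the parabola $y=-x^2$ with $x=i-1$ and $x=i$. For $2\le i\le N-1$ put
$$\kappa_i=\frac{\varepsilon m_i}{i-1},\qquad \alpha_i=i\kappa_i,\qquad \beta_i=3\alpha_i\kappa_i,$$
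and introduce the orientation-preserving local coordinates
$$\langle s,t\rangle_i=\bigl(i+2\kappa_i+s,\ L_i(i+2\kappa_i+s)+t\bigr).$$
In these coordinates define
$$
\begin{aligned}
a_i&=\langle-\tfrac12-\varepsilon^3,\,-2\rangle, & b_i&=\langle-\tfrac12,\,-\alpha_i\rangle, & c_i&=\langle-\tfrac14,\,-\tfrac12\rangle,\\
d_i&=\langle0,\,-1-\alpha_i\rangle, & e_i&=\langle\varepsilon^3,\,-2\rangle, & f_i&=\langle\beta_i,\,-1-2\alpha_i\rangle,\\
g_i&=\langle2\beta_i,\,-\tfrac12\rangle .
\end{aligned}
$$
Next set
$$C=\sum_{i=2}^{N-1}L_i(0)+3N^2\eta,\qquad x_*=\frac{NL_N(0)-C}{D}>0,\qquad H=L_N(x_*).$$
Then $x_*=O(\varepsilon^2)$ and $NH-Dx_*=C+O(\varepsilon^2)$. In ordinary coordinates define
$$R_\pm=(\pm(N+1),H),\qquad B_i=(-i,-D)\quad(2\le i\le N),$$
$$u_1=(0,0),\qquad w_1=(1,-1),\qquad p_N=\bigl(N-\tfrac12,L_N(N-\tfrac12)\bigr),\qquad w_N=(N,-N^2).$$
The mountain $P$ has top edge $R_+R_-$. Its lower chain, from left to right, is
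$$R_-,\ B_N,\dots,B_2,\ u_1,\ w_1,\ (a_i,b_i,c_i,d_i,e_i,f_i,g_i)_{i=2}^{N-1},\ p_N,\ w_N,\ R_+ .$$
Consecutive $x$-coordinates differ by at least $\varepsilon^3$.

The disk $T$ has interior vertices $p_i,q_i,w_i$ for $2\le i\le N-1$ and $u_i$ for $2\le i\le N$. Its triangles are listed below. We read $B_1=u_1$ and $g_1=w_1$, and omit the two triples with a repeated vertex.

- For $2\le i\le N$:
$$B_iB_{i-1}u_{i-1},\quad B_iu_{i-1}u_i,\quad u_{i-1}w_{i-1}u_i,$$
$$u_iw_{i-1}w_i,\quad w_{i-1}p_iw_i,\quad w_{i-1}g_{i-1}p_i.$$
- For $2\le i\le N-1$:
$$g_{i-1}a_ip_i,\quad a_ib_ip_i,\quad b_ic_ip_i,\quad p_ic_iq_i,\quad c_id_iq_i,$$
$$d_ie_iq_i,\quad e_if_iq_i,\quad q_if_iw_i,\quad f_ig_iw_i,\quad p_iq_iw_i.$$
- Finally, $R_-B_Nu_N$, $\ w_NR_+u_N$ and $R_+R_-u_N$.

This is a chordless triangulated disk of maximum degree 9. All coordinates have polynomial bit length. Theorem B(1) therefore follows from the next proposition.

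**Proposition 2.**

(a) If the PARTITION instance is solvable, then $T$ has a drawing in $P$.

(b) If $T$ has a positive placement with every boundary vertex within $\varepsilon^8$ of its corner of $P$, then the instance is solvable.

The idea is as follows. The $w_i$ form a concave chain near the parabola. The edge $p_iq_i$ is a seesaw over $c_i$, and it offers two equally cheap options: raise the edge $w_{i-1}w_i$ and move $w_i$ left, or do the opposite. Intermediate options cost more. The $u_i$ add up the costs, and the top edge bounds the total. Since both ends of the chain are fixed, the choices must cancel.

### 2.2 Identities

Suppose $x(w_i)=i+\xi_i$ with $\xi_i=O(\varepsilon)$, where $\xi_1=\xi_N=0$. Let $\lambda_i$ and $\rho_i$ be the heights of $w_i$ above $L_i$ and $L_{i+1}$, respectively. Then
$$\rho_i=\lambda_i+2\xi_i,\qquad \rho_1=\lambda_N=0.$$
Put $\tau_i=(\rho_{i-1}+\lambda_i)/2$ for $2\le i\le N$. Telescoping gives
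$$\sum_{i=2}^N(-1)^i(\tau_i+\xi_i)=0. \tag{1}$$
Conversely, numbers $\tau_i,\xi_i$ satisfying (1), with $\xi_N=0$, determine a chain with the prescribed ends through the recursion $\lambda_i=2\tau_i-\rho_{i-1}$. Let $E$ be the largest of the numbers $|\lambda_i|,|\rho_i|$. The recursion shows that $E=O(\varepsilon)$ whenever all $\tau_i=O(\varepsilon)$.

Let $y=\ell_i(x)$ be the line $w_{i-1}w_i$. For $x=O(1)$,
$$\ell_i(x)-L_i(x)=\tau_i+(x-i+\tfrac12)(\lambda_i-\rho_{i-1})+O(\varepsilon E). \tag{2}$$
At $x=0$ the main term is $i\rho_{i-1}-(i-1)\lambda_i$. Summing,
$$\sum_{i=2}^N\bigl(\ell_i(0)-L_i(0)\bigr)=2\sum_{i=2}^N(\tau_i+i\xi_i)+O(\varepsilon E). \tag{3}$$

Write $u_i=(x_i,y_i)$ and $\Delta_i=\Delta(B_i,u_{i-1},u_i)$. Then
$$\Delta_i=i(y_i-y_{i-1})-D(x_i-x_{i-1})+x_{i-1}y_i-x_iy_{i-1}. \tag{4}$$
If all $x_i=O(\varepsilon^2)$ and all $y_i=O(1)$, it follows that
$$\sum_{i=2}^N\Delta_i=Ny_N-Dx_N-\sum_{i=2}^{N-1}y_i+O(\varepsilon^2). \tag{5}$$

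### 2.3 Proof of Proposition 2(a)

Choose $z_i\in\{\pm1\}$ with $\sum(-1)^iz_im_i=0$. Put $\tau_N=0$ and, for $2\le i\le N-1$,
$$\tau_i=z_i\alpha_i+\eta,\qquad \xi_i=-z_i\kappa_i+\eta .$$
Since $\tau_i+\xi_i=\varepsilon z_im_i+2\eta$ and $N-2$ is even, (1) holds. This defines the $w_i$, with $E=O(\varepsilon)$ and $\ell_N=L_N$. For $2\le i\le N-1$ put
$$p_i=\langle-\tfrac12,\ z_i\alpha_i+\varepsilon^2\rangle_i,\qquad q_i=\langle0,\ -1-z_i\alpha_i+\varepsilon^2\rangle_i,$$
$$y_i=\ell_i(0)+\eta,\qquad x_i=x_{i-1}+\frac{i(y_i-y_{i-1})-\eta}{D}.$$
Provisionally put $u_N=(x_*,H)$. All $x_i$ are $O(\varepsilon^2)$.

We first check the thin triangles with index $i\le N-1$, dropping the index where possible.

- The point $p$ is vertically above $b$, the point $q$ is vertically above $d$, and the midpoint of $pq$ is vertically above $c$. Hence $abp$, $bcp$, $cdq$, $deq$ and $pcq$ are positive.
- In local coordinates the lines $ef$ and $fg$ ascend. The point $q$ is above and left of $e$, and $w$ is above and left of $f$. Hence $efq$ and $fgw$ are positive.
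- The ray from $f$ through $q$ reaches the height $t(w)=O(\varepsilon)$ at
$$s=\beta-\frac{\beta(1+O(\varepsilon))}{(2-z)\alpha+\varepsilon^2}=-(2+z)\kappa+O(\varepsilon^2),$$
where we used $z=\pm1$. Since $s(w)=-(2+z)\kappa+\eta$, the triangle $qfw$ is positive.
- By (2), $p_i$ lies $\eta+O(\varepsilon^2)$ below $\ell_i$. Also, $u_i$ lies $\eta+O(\varepsilon^2)$ above $\ell_i$. Hence $w_{i-1}p_iw_i$ and $u_iw_{i-1}w_i$ are positive.
- By (4), $\Delta_i=\eta+O(\varepsilon^2)>0$.

By (3) and (5),
$$\Delta_N=3N^2\eta-\sum_{i=2}^{N-1}(2i+4)\eta+O(\varepsilon^2)>0.$$
The triangles $u_{i-1}w_{i-1}u_i$, $w_{i-1}g_{i-1}p_i$, $g_{i-1}a_ip_i$ and $p_iq_iw_i$ have determinants $2(i-1)^2$, $\frac14$, $1$ and $\frac12$, up to $O(\varepsilon)$. The triangles $B_iB_{i-1}u_{i-1}$, $R_-B_Nu_N$ and $w_NR_+u_N$ each have a horizontal side and are clearly positive.

The three remaining triangles, $u_Nw_{N-1}w_N$, $R_+R_-u_N$ and $w_{N-1}p_Nw_N$, have determinant zero. Moving $u_N$ slightly in direction $(1,-1)$ makes the first two positive. Then raising $w_{N-1}$ by a sufficiently small amount makes the third positive. Lemma 1 completes the proof. ∎

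### 2.4 Proof of Proposition 2(b)

The perturbed polygon is still a mountain, so by Lemma 1 the placement is a drawing in it. Hence every vertex satisfies $|x|\le N+2$ and $-D-1\le y\le H+\varepsilon^8$, and no edge passes below the lower chain.

Now move the corners back to their exact positions. Every determinant $\Delta$ changes by $O(\varepsilon^6)$. Each orientation inequality used below holds up to this error, which is absorbed in the error terms shown.

**Step 1: locating $q_i$ and $w_i$.** Let $v=\langle s,t\rangle_i$ be one of these two neighbours of $f_i$. We know that $t\le O(1)$. If $s<-\varepsilon$, the edge $vf_i$ passes above $d_i$, so
$$\alpha_i(s-\beta_i)+\beta_i(t+1+2\alpha_i)\ge -O(\varepsilon^6).$$
This gives $s\ge-O(\varepsilon)$. If $s>\varepsilon$, the edge passes above $g_i$, which gives the contradiction $s\le O(\varepsilon^2)$. Thus $s=O(\varepsilon)$. Since $v$ is above the lower chain, also $t=O(1)$. In particular, $\xi_i=O(\varepsilon)$ and $E=O(1)$.

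**Step 2: the total cost.** Since $u_i$ is above $\ell_i$, we have $y_i=O(1)$. Since $p_N$ is below $\ell_N$, we have $\tau_N\ge-O(\varepsilon^6)$, and $\ell_N\ge L_N-O(\varepsilon^6)$ on $[-N-2,N]$. The vertex $u_N$ is above $\ell_N$ and below the top edge, so
$$x_N\ge x_*-O(\varepsilon^6).$$
By (4), $x_i\le x_{i-1}+O(\varepsilon^2)$ for every $i$. Together with $x_1=0$ and the bound on $x_N$, this gives $x_i=O(\varepsilon^2)$ for all $i$.

Now (5) yields $\sum_{i=2}^{N-1}y_i\le C+O(\varepsilon^2)$. Moreover, $y_N\le L_N(0)+O(\varepsilon^2)$ and $\ell_i(0)\le y_i+O(\varepsilon^2)$. By (3),
$$\sum_{i=2}^N(\tau_i+i\xi_i)\le O(\eta+\varepsilon E). \tag{6}$$

For $i<N$ the edge $w_{i-1}w_i$ passes above $b_i$, so (2) gives $\tau_i\ge-O(\varepsilon)$. Then (6) forces $\tau_i=O(\varepsilon)$ for all $i$. Consequently $E=O(\varepsilon)$, and the right side of (6) is $O(\eta)$.

**Step 3: the seesaw.** Fix $2\le i\le N-1$ and drop the index. Let $z$ be the point of $[-1,1]$ nearest to $\tau/\alpha$. We claim that
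$$\tau-z\alpha\ge-O(\varepsilon^2),\qquad \xi+z\kappa\ge\tfrac13\kappa(1-|z|)-O(\varepsilon^2). \tag{7}$$

Write $s_p=-\frac12-\sigma$. The triangles $abp$, $bcp$ and $w_{i-1}pw$, together with (2), give
$$\sigma\ge-O(\varepsilon^3),\qquad -\alpha+(2-4\alpha)\sigma-O(\varepsilon^2)\le t_p\le\tau+O(\varepsilon|\sigma|+\varepsilon^2).$$
Hence $\sigma=O(\varepsilon)$.

Pass to the sheared coordinates $(s,h)$, where $h=t+2s+1$. In them,
$$c=(-\tfrac14,0),\qquad d=(0,-\alpha),\qquad f=(\beta,-2\alpha+2\beta).$$
Since $h_p=t_p-2\sigma$, we obtain
$$-\alpha-O(\varepsilon^2)\le h_p\le\tau+O(\varepsilon^2).$$
This proves the first part of (7).

The triangles $deq$, $cdq$ and $pcq$ give, respectively,
$$s_q\ge-O(\varepsilon^3),\qquad h_q\ge-\alpha-O(\varepsilon^2),\qquad (\tfrac14+s_q)h_p+(\tfrac14+\sigma)h_q\ge-O(\varepsilon^6).$$
Since $s_q,\sigma,h_p=O(\varepsilon)$, the last inequality implies $h_q\ge-\tau-O(\varepsilon^2)$. Therefore
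$$h_q\ge-\min(\alpha,\tau)-O(\varepsilon^2)\ge-z\alpha-O(\varepsilon^2).$$

Finally, the triangle $qfw$ gives
$$(s_w-\beta)(h_q-h_f)\ge(h_w-h_f)(s_q-\beta)-O(\varepsilon^6).$$
Here $h_w-h_f=1+O(\varepsilon)$ and $h_q-h_f\ge(2-z)\alpha-O(\varepsilon^2)>0$. Using $\alpha\ge\varepsilon$ and $\beta=3\alpha\kappa$, we get
$$\xi=s_w+2\kappa\ \ge\ 2\kappa-\frac{3\kappa}{2-z}-O(\varepsilon^2)\ =\ -z\kappa+\kappa\,\frac{1-z^2}{2-z}-O(\varepsilon^2).$$
This proves the second part of (7).

**Step 4: rounding.** Because $\alpha_i=i\kappa_i$, inequality (6) reads
$$\tau_N+\sum_{i=2}^{N-1}\bigl[(\tau_i-z_i\alpha_i)+i(\xi_i+z_i\kappa_i)\bigr]\le O(\eta).$$
Every term is at least $-O(\varepsilon^2)$, so every term is $O(\eta)$. By (7), $\kappa_i(1-|z_i|)=O(\eta)$ as well.

Let $\bar z_i\in\{\pm1\}$ be nearest to $z_i$. Then $\tau_i+\xi_i=\varepsilon\bar z_im_i+O(\eta)$, and (1) gives
$$\sum_{i=2}^{N-1}(-1)^i\bar z_im_i=O(\eta/\varepsilon).$$
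The left side is an integer, so it is zero. ∎

## 3. Star-shaped inner faces

*Proof of Theorem B(2).* Delete the edge $R_+R_-$ from $T$, obtaining a triangulated disk $T^-$ with $u_N$ on its boundary. Move $R_-$ and $R_+$ to the midpoints of $R_-B_N$ and $w_NR_+$, respectively. For any placement of the other vertices, this changes no orientation of a triangle of $T^-$.

Let $Z$ be the resulting lower chain. Drawings of $T$ in $P$ correspond exactly to positive placements of $T^-$ that fix $Z$ and satisfy $y(u_N)<H$.

The projective map
$$\pi(x,y)=\frac{(x,1)}{H-y}$$
sends the half-plane $y<H$ onto the open upper half-plane. It preserves segments and orientations, and sends vertical lines to rays from the origin. Close $\pi(Z)$ to a polygon $S$ by adding the corner $o=(0,-1)$. Then $S$ is star-shaped, with the origin in the interior of its kernel.

Let $G$ be $T^-$ together with $o$ and the edges $oR_\pm$. Embed it so that the cycle of $S$ is an inner face and $oR_+u_NR_-$ is the outer face.

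Suppose the PARTITION instance is solvable. Section 2.3 gives a drawing of $T^-$ above $Z$, within the vertical strip spanned by $Z$. Its image under $\pi$ lies in the sector spanned by $\pi(Z)$. The edges $oR_\pm$ meet this sector only at $R_\pm$, so we obtain an extension of $S$.

Conversely, consider an extension of $S$. The point $\pi(u_1)$ lies inside the outer quadrilateral and is higher than $o$, $\pi(R_-)$ and $\pi(R_+)$. Hence $u_N$ is in the open upper half-plane. So is the boundary of $T^-$, and therefore all of $T^-$. Applying $\pi^{-1}$ gives a drawing of $T$ in $P$, and Proposition 2(b) applies. ∎

## 4. ∃ℝ-completeness

Planarity of a straight-line drawing, with or without a prescribed embedding, is expressible by polynomially many sign conditions. So PDE is in ∃ℝ.

For hardness we use a standard form of Mnëv's theorem [13]; see also [9]. *Given a sign $\pm1$ for every triple $i<j<k$, it is ∃ℝ-complete to decide whether there are points in the plane for which each $\Delta(p_i,p_j,p_k)$ has the given sign.*

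### 4.1 Planar systems of strict inequalities

A *germ* is a function $g(t)=at/(1+bt)$ with $a\ne0$. Its *sign* is the sign of $a$. A *system* is a finite set of constraints
$$g_1(x_1)+\dots+g_k(x_k)<0,\qquad 1\le k\le3,$$
whose germs have $a\in\{\pm1,\pm2\}$ and $b\in\{0,\pm1\}$. These germs are monotone on $(-1,1)$. A variable may occur more than once in a constraint. The *incidence multigraph* joins variables to constraints, with one edge for each occurrence.

**Lemma 3.** From a sign assignment one can compute in polynomial time a system whose incidence multigraph is planar and has maximum degree at most 3, such that:

- if the assignment is realizable, the system has solutions arbitrarily close to $0$;
- if the system has a solution with all variables in $(-1,1)$, the assignment is realizable.

*Proof.* A realization can be translated and scaled so that all coordinates are positive and arbitrarily small. Take the coordinates as variables and require them to be positive.

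Using $2xy=(x+y)^2-x^2-y^2$, write each sign condition as
$$\sum_{\ell\in A}\ell^2<\sum_{\ell\in B}\ell^2,$$
where each $\ell$ is a coordinate or a sum of two coordinates. For each term introduce variables $s,t$. Require $\ell<s$ and $s^2<t$ for terms in $A$, and $0<s<\ell$ and $t<s^2$ for terms in $B$. Require $\sum_At-\sum_Bt<0$, and split this into ternary constraints by introducing strict upper bounds for the partial sums.

For $|s|,|t|<1$, the quantity
$$\frac{s}{1-s}-\frac{s}{1+s}-\frac{2t}{1-t}=\frac{2s^2}{1-s^2}-\frac{2t}{1-t}$$
has the sign of $s^2-t$. We therefore obtain a system with the two stated properties. It remains to bound the degrees and remove the crossings.

*Degrees.* If $x$ occurs more than three times, two of its occurrences have the same sign $\sigma$. Replace both by a new variable $x'$ and add the constraint $\sigma x<\sigma x'$. Repeat as needed.

*Crossings.* Draw the multigraph with polynomially many crossings. Suppose occurrences of $X$ and $Y$, with signs $\sigma$ and $\sigma'$, cross. Introduce five new variables with constraints
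$$\sigma X<x,\qquad \sigma'Y<y,\qquad x+y<z,\qquad z<x+y',\qquad z<x'+y.$$
Replace the two occurrences by $\sigma x'$ and $\sigma'y'$. The constraints imply $x'>\sigma X$ and $y'>\sigma'Y$, and both gaps can be arbitrarily small.

To draw the gadget, draw the path
$$(z<x+y'),\quad x,\quad (x+y<z),\quad y,\quad (z<x'+y)$$
and join $z$ to its three constraints from one side. The four external connections leave on the other side in the order $y',x,y,x'$. So the gadget or its mirror image replaces the crossing.

Both operations replace a term of a constraint by a larger term that can be arbitrarily close to it. All new variables can be kept small when the old ones are small. Hence both properties are preserved. ∎

### 4.2 Levers

A *lever system* is a plane straight-line graph with rational *base positions*, whose vertices are either free or pinned. It carries two kinds of constraints.

- Each edge $uv$ is a *lever*. It has a pinned *fulcrum* $f$ in the interior of its base segment, and a prescribed nonzero sign for $\Delta(u,v,f)$.
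- A free vertex may have one *wall*. This is an open half-plane that must contain the vertex, bounded by a line through its base position. At least one of the two rays of this line must differ in direction from all edges at the vertex.

A wall at $v$ can itself be expressed as a lever. Add a short edge $vb$ along the unused ray, with $b$ pinned and a fulcrum at its midpoint. We call this edge a *whisker*.

A *cage* at $v$ consists of three further whiskers in unused directions, whose half-planes have inner normals that positively span the plane. Shifting these three lines slightly outward confines $v$ to a small open triangle around its base position.

**Lemma 4.** Given a lever system and a rational $r>0$, one can compute in polynomial time a maximal planar graph with some vertices pinned, with the following property. Its extensions are exactly the solutions of the lever system in which each free vertex $v$ lies in a certain open neighbourhood $U_v$ of its base position. Each $U_v$ has radius at most $r$.

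*Proof.* Replace the walls by whiskers and add a cage, not yet shifted, at every free vertex.

For each lever $uv$, the prescribed sign says on which side of $uv$ its fulcrum $f$ must lie. Add a pinned point $f'$ close to $f$ on the opposite side, and replace $uv$ by the edges $uf,fv,uf',f'v,ff'$. If the points $f'$ are close enough, the drawing remains plane. Enclose it in a large pinned triangle and complete it to a geometric triangulation without adding vertices.

Now flip every edge $ff'$ to $uv$. The result is a maximal planar graph. In the base placement all its inner faces are positive, except for the degenerate triangles $ufv$. Positivity of such a triangle is exactly the corresponding lever constraint.

Decrease $r$ so that moving all vertices by at most $r$ keeps the other faces positive. Shift the cage lines outward, together with their pinned points, by less than $r$ and so little that each cage triangle $U_v$ has radius at most $r$. All distances chosen have polynomial bit length.

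The faces of a maximal planar graph do not depend on the drawing. The large triangle bounds a face and has pinned points inside it, so it is the outer face in every extension. The claim now follows from Lemma 1. ∎

A *coordinate* on a lever with fulcrum $f$ is a function $\theta=\alpha/\beta$. Here $\alpha,\beta$ are linearly independent rational affine functions vanishing at $f$, and $\alpha$ vanishes on the base line of the lever. If $g$ is a rational germ, then $g\circ\theta$ is again a coordinate. Moreover,
$$\theta(u)-\theta(v)=\frac{\alpha(u)\beta(v)-\alpha(v)\beta(u)}{\beta(u)\beta(v)},$$
and the numerator is a nonzero constant times $\Delta(u,v,f)$. Thus, near the base positions, $\theta(u)<\theta(v)$ is a lever constraint.

The next lemma lets us compare arbitrary coordinates on distant levers.

**Lemma 5.** Let $v_0\dots v_m$, with $m\ge4$, be a path in which no two consecutive segments are collinear. Suppose that its first and last segments have given fulcrums and coordinates $\theta$ and $\theta'$. One can compute the other fulcrums, the lever signs, and a wall at each inner vertex so that, near the base positions, the constraints imply
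$$\theta(v_0)<\theta'(v_m).$$
Conversely, if this inequality holds, the inner vertices can be placed to satisfy the constraints. They can be taken arbitrarily close to their base positions if $v_0$ and $v_m$ are sufficiently close to theirs.

*Proof.* Choose the fulcrums $f_2,\dots,f_{m-1}$ in order, so that no three consecutive fulcrums are collinear. Each choice excludes at most two points. Let the affine function $\alpha_j$ define the base line of $v_{j-1}v_j$, and let $\beta_j$ define the line $f_jf_{j+1}$.

Start with $\theta_1=\theta$. Given $\theta_j$ with $j<m$, write it in the form below, choose $a_j'\neq0$, and define $\theta_{j+1}$:
$$\frac1{\theta_j}=a_j\frac{\beta_j}{\alpha_j}+b_j,\qquad \frac1{\theta_{j+1}}=a_j'\frac{\beta_j}{\alpha_{j+1}}+b_j .$$
The function $t/(1+b_jt)$ is increasing near $0$. So near $v_j$ the inequality $\theta_j<\theta_{j+1}$ is equivalent to
$$\frac{\alpha_j}{a_j\beta_j}<\frac{\alpha_{j+1}}{a_j'\beta_j}.$$
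Since $\beta_j$ has constant sign there, this is a wall. Its line differs from those of both incident segments.

For $j\le m-2$, write $\beta_j=\mu_j\beta_{j+1}+\nu_j\alpha_{j+1}$. These functions define three distinct lines through $f_{j+1}$, so $\mu_j\nu_j\ne0$. It follows that $b_{j+1}=b_j+a_j'\nu_j$, and this increment can be any nonzero rational number. As $m-2\ge2$, we can give $b_{m-1}$ any value. Since $a'_{m-1}$ is also free, we can arrange that $\theta_m=\theta'$.

The lever and wall constraints now read
$$\theta_1(v_0)<\theta_1(v_1)<\theta_2(v_1)<\theta_2(v_2)<\dots<\theta_m(v_m).$$
The pair $(\theta_j,\theta_{j+1})$ is a local coordinate system at $v_j$ that vanishes at its base position. Both assertions follow. ∎

### 4.3 Proof of Theorem C

Take the system of Lemma 3. Draw its incidence multigraph without crossings so that each edge is a polygonal path as in Lemma 5, and so that all edges leave each node in directions with positive $y$-component. Such a drawing is obtained from a grid drawing of a subdivision by rerouting near the nodes and adding bends. All nodes and bends are free vertices.

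Consider a node of degree $k\le3$, and use Cartesian coordinates centred at its base position. Put the fulcrums of its incident segments on one horizontal line, at points $(c_jh,h)$ with $h>0$. Then
$$\frac{x-c_jy}{h-y}$$
is a coordinate on the $j$th incident lever. Define the *state* of the node by
$$(\xi,\zeta)=\frac{A(x,y)}{h-y},$$
where $A$ is an invertible rational linear map. The state ranges over a neighbourhood of $0$.

The group $\mathrm{PGL}_2(\mathbb Q)$ acts 3-transitively on the rational projective line. Hence we can choose $A$ so that any prescribed pairwise independent rational linear forms $r_1,\dots,r_k$ in $(\xi,\zeta)$ are coordinates on the $k$ levers. We use the following forms and walls, where $\sigma_j$ is the sign of the $j$th occurrence of the variable.

| Node | Forms | Wall |
|---|---|---|
| variable | $r_j=\xi+j\sigma_j\zeta$ | $\zeta>0$ |
| constraint with three terms | $\xi,\ \zeta,\ -\xi-\zeta$ | none |
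| constraint with two terms | $\xi,\ \zeta$ | $\xi+\zeta<0$ |
| constraint with one term | $\xi$ | $\xi<0$ |

Near the node, each listed wall is a half-plane. Its line has an unused ray, because all edges leave upward.

Each occurrence has a germ $g$, a form $r$ at its variable node, and a form $r'$ at its constraint node. Apply Lemma 5 to its path so as to impose $g(r)<r'$.

Choose a radius within which all the local statements above hold, and within which $|\xi|,|r_j|<1$ at the variable nodes. Each requirement involves a bounded number of rationals of polynomial bit length, so the radius can be chosen with polynomial bit length. Apply Lemma 4 with this radius.

Suppose the resulting instance has an extension. Give each variable the value $\xi$ of its node. For every occurrence, $\zeta>0$ gives $g(\xi)<g(r)<r'$. The forms $r'$ at a constraint node sum to at most zero. So the system has a solution in $(-1,1)$, and the sign assignment is realizable.

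Conversely, suppose it is realizable, and take a solution of the system very close to $0$. At each variable node let $\xi$ be the value of the variable. Take $\zeta>0$ so small that $\sum g(r)<0$ still holds for each constraint. At each constraint node choose small values $r'>g(r)$, with sum zero if there are three terms and with negative sum otherwise. Place the bends by Lemma 5. If the solution is close enough to $0$, every vertex $v$ lies in $U_v$, and we have an extension. ∎

## 5. Simple polygons with small coordinates

*Proof of Theorem A.* Take $T$ and $P$ from Section 2. Let $z_1,\dots,z_k$ be the corners of $P$ from left to right. We turn these corners into interior vertices and hold each in place with three chains of levers, which generate its position one binary digit at a time.

Let $J$ be an integer, and put $L=4J$ and $\mu=2^{-J}$. Below, "polynomial" means polynomial in $kL$ with an absolute exponent. Choose $J$ so that $\mu/\varepsilon^8$ is much smaller than all the inverse-polynomial quantities that occur. A sufficiently large constant multiple of $\log(1/\varepsilon)$ suffices.

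**The legs.** For $1\le j\le3k$, put $X_j=4j$ and $s_j=3k+1-j$. Leg $j$ is the path with base positions
$$v_0=(0,0),\qquad v_l=\bigl(X_j-(-1)^l,\ -s_j(X_j+1)-2(l-1)\bigr)\quad(1\le l\le L).$$
Its first edge has slope $-s_j$. The rest zigzags below the line of that edge, within the strip $|x-X_j|\le1$. Different legs therefore meet only at the origin.

Pin $v_L$. Put the fulcrum $f_l$ of $v_{l-1}v_l$ on the line $x=X_j$; it is an integer point. Let $\theta_l(v)$ be the slope of $f_lv$ minus the base slope of this edge. For a sign $\sigma$, digits $d_l\in\{\pm1\}$ and a small $r>0$, impose
$$\sigma\theta_l(v_{l-1})<\sigma\theta_l(v_l)\qquad(1\le l\le L),$$
$$2\sigma\theta_l(v_l)<\sigma\theta_{l+1}(v_l)+d_lr\qquad(1\le l<L).$$
As long as each vertex stays on its own side of $x=X_j$, the first inequalities are lever constraints. The second are then half-plane constraints, because all the $\theta_l$ have the denominator $x-X_j$. For $r=0$ they are walls with integer slopes, different from the slopes of the incident edges.

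Since $\theta_L(v_L)=0$, the constraints imply
$$\sigma\theta_1(v_0)<t_j:=r\sum_{l=1}^{L-1}d_l2^{-l}. \tag{8}$$
Conversely, if (8) holds, they can be satisfied with $|\theta_l(v_l)|,|\theta_{l+1}(v_l)|<r$. To see this, work backward from $v_L$ and make every inequality nearly tight.

**The polygon.** At each $v_l$ with $1\le l<L$, attach a whisker for its wall with $r=0$, and an unshifted cage with slopes $4,5,6$. Give all whiskers the same sufficiently small inverse-polynomial horizontal extent. The legs and whiskers form a plane *tree* whose leaves are pinned. It lies on a grid of polynomial size. So its angles, and the distances between its disjoint features, are at least inverse-polynomial.

Walk around this tree at a small inverse-polynomial distance. Touch the tree at each leaf, and at each fulcrum from the side on which that fulcrum is required to lie. This traces a simple polygon $Q$ that has all pinned points as corners and contains the rest of the tree in its interior. Round its other corners to a sufficiently fine polynomial grid.

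Choose reciprocals of polynomially bounded integers $r\ll r'$, both much smaller than the clearances of this picture. Shift the cage lines vertically outward by $r'$, and replace each wall line by its actual line for the chosen $r$ and digits. Move the two pinned points of each whisker vertically onto its new line. Whatever the digits are, $Q$ remains simple and its corners remain on a common polynomial grid. The positions described after (8) lie inside the cages.

**Attaching the mountain.** Replace the origin by the image $P'$ of $P$ under $(x,y)\mapsto(\mu x,\mu^2y)$, with corners $z_i'$. Attach legs $3i-2$, $3i-1$, $3i$ to $z_i'$, with signs $+,-,+$. Since $|\theta_1(z_i')|<r/2$, we can choose the digits of each such leg $j$ so that
$$0<t_j-\sigma\theta_1(z_i')\le r\,2^{2-L}. \tag{9}$$

Keep $P'$ in this position and place the leg vertices to satisfy all constraints as above. Draw each lever $uv$, including the whiskers, together with its triangle $ufv$.

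This *reference drawing* is plane and lies in $Q$. Away from the origin it is a small perturbation of the base picture, in which every fulcrum has moved to the correct side of its edge. Near the origin, all segments between corners of $P'$ have slope less than $\frac12$ in absolute value. The legs leave downward and to the right with slopes close to $-s_j\le-1$, and these slopes increase from left to right. So the legs cross neither $P'$ nor each other.

Complete the reference drawing to a triangulation of the region between $Q$ and $P'$, without new vertices. Glue the abstract disk $T$ into the hole. Since $T$ has no chords, the result is a triangulated disk $T'$. The reference drawing has polynomial bit length, so $(T',Q)$ is computed in polynomial time. After scaling, $Q$ has polynomially bounded integer coordinates.

**Correctness.** If the PARTITION instance is solvable, combine the reference drawing with the affine image of a drawing of $T$ in $P$. This is a drawing of $T'$ in $Q$.

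Conversely, take a drawing of $T'$ in $Q$. All its triangles are positive, so the leg vertices lie in their cages and all lever and wall constraints hold.

Consider the vertex corresponding to $z_i$. Its three levers confine it to three half-planes. For some integer $s$, these are small perturbations of
$$y>-(s+1)x,\qquad y<-sx,\qquad y>-(s-1)x.$$
Comparing the middle inequality with the other two shows that $|x|<1$. So the vertex is on the correct side of the lines $x=X_j$, and (8) holds for all three of its legs.

By (9), the three lines bounding (8) pass within $\mathrm{poly}(k)\,2^{-L}$ of $z_i'$. Their slopes are within $r$ of three consecutive integers. The same comparison therefore puts the vertex within $\mathrm{poly}(k)\,\mu^4\le\mu^3$ of $z_i'$.

Undoing the affine map gives a positive placement of $T$ whose boundary vertices are within $\mu\le\varepsilon^8$ of the corners of $P$. By Proposition 2(b), the PARTITION instance is solvable. ∎

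## 6. What remains open

We have not determined whether the problem for a simple polygon is in NP or is ∃ℝ-complete. The proof of Theorem C uses pinned points inside cycles of levers, and a single boundary cannot reach such points. We also do not know whether the two cases of Theorem B are strongly NP-hard.
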